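\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\ttop}{{\tau\otimes\tau^\circ}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{On the Free Stein Dimension of Abelian Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charlesworth and Nelson that the free Stein dimension is an invariant of separable abelian tracial von Neumann algebras. Using the powers of a quadratic polynomial, we identify the module of derivations in question with the space of square-integrable vector fields $v(s,t)$ that are pointwise multiples of $s-t$. Its dimension is the measure of the set where $s\neq t$. We also give a direct proof of their formula for splitting off a finite dimensional subalgebra.
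\end{abstract}

\maketitle

\section*{Introduction}

Given a finitely generated unital $*$-subalgebra $A$ of a tracial von Neumann algebra $(M,\tau)$, the \emph{free Stein dimension} $\sigma(A,\tau)$ measures the size of a module of closable derivations from $A$ into its coarse bimodule. Charlesworth and Nelson introduced it in \cite{CN21}, where they computed it for a single self-adjoint generator. In \cite[Theorem 4.3]{CN22} they proved that if $M$ is abelian and $A''=M$, then
\[
    \sigma(A,\tau)=1-\sum_{p\in P}\tau(p)^2,
\]
with $P$ the set of minimal projections of $M$. Thus in the abelian case the choice of $A$ is immaterial.

Their proof, which is the only one we know of, rests on three lemmas. The first handles the minimal projections by means of polynomial approximations to spikes and a spectral cutoff argument \cite[Lemma 4.1]{CN22}. The second uses a general position argument to find one element of $A$ which is diffuse on the diffuse part of $M$ \cite[Lemma 4.2]{CN22}. The third computes the dimension of the inner derivations using L\"uck's dimension theory for algebraic modules \cite[Lemma 1.4]{CN22}. A derivation is then cut into countably many pieces of four kinds, and each piece is approximated by inner derivations.

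In this note we instead write down the module explicitly. Let $\mu$ be the joint law on $\R^n$ of self-adjoint generators $x_1,\ldots,x_n$ of $A$. A derivation $\delta$ is recorded by the vector field $v=(\delta(x_1),\ldots,\delta(x_n))$ in $L^2(\mu\times\mu)^n$, and we show that the module defining $\sigma(A,\tau)$ is
\[
    \{v\colon v(s,t)\in\C(s-t)\text{ for almost every }(s,t)\}.
\]
Its fibre is a line when $s\neq t$ and zero when $s=t$, and the formula follows. There is no need to find a diffuse element, to decompose $M$, or to use algebraic dimension theory. The only point that requires analysis is that $v$ vanishes on the diagonal. For an atom at the origin, and suitably scaled generators, this comes from applying the Leibniz rule to the powers of
\[
    1+ix_j-(x_1^2+\cdots+x_n^2).
\]

Several ingredients are borrowed. The identity obtained by differentiating $xy=yx$, and the truncation that produces inner derivations, both occur in the proof of \cite[Theorem 4.3]{CN22}. There they are applied to one distinguished element at a time, and here to all the generators at once. The idea of testing $\delta$ on small polynomials with a fixed derivative at an atom is that of \cite[Lemma 4.1]{CN22}. Our choice of polynomials adapts a classical observation about function algebras: a bounded point derivation $D$ at $a$ annihilates any $f$ with $f(a)=\|f\|=1$, since $D(f^k)=kD(f)$ (see \cite{Bro69} for background on point derivations and peak points).

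Section~\ref{sec:prelims} recalls the definitions, and Section~\ref{sec:abelian} contains the whole proof (see Theorem~\ref{thm:abelian}). Section~\ref{sec:finite_dimensional} is independent of it. There we shorten the proof of \cite[Theorem 2.1]{CN22}, the result from which the direct sum and amplification formulas of that paper are derived (see Theorem~\ref{thm:excision}).

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $X=(x_1,\ldots,x_n)$ be a tuple of self-adjoint elements of $M$, and $A$ the unital algebra they generate. Taking real and imaginary parts shows that every finitely generated unital $*$-subalgebra has this form. Put $N:=A''\bar\otimes (A'')^\circ$, with the trace $\ttop$. The Hilbert space $L^2(N)$ is an $A$-bimodule under $x\cdot\xi\cdot y:=(x\otimes y^\circ)\xi$, and these actions commute with right multiplication by $N$.

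A closed right $N$-submodule of $L^2(N)^n$ is the range of a projection $Q\in M_n(N)$, and its \emph{von Neumann dimension} is $\sum_{j}(\ttop)(Q_{jj})$.

\subsection{Derivations and Free Stein Dimension}
A \emph{derivation} is a linear map $\delta\colon A\to L^2(N)$ obeying the Leibniz rule $\delta(xy)=x\cdot\delta(y)+\delta(x)\cdot y$. It satisfies $\delta(1)=0$ and is determined by
\[
    \phi_X(\delta):=(\delta(x_1),\ldots,\delta(x_n))\in L^2(N)^n.
\]
Following \cite{CN22}, we write $\Der_{1\otimes1}(A,\tau)$ for the space of derivations with $1\otimes1\in\dom(\delta^*)$. This condition says that there is a constant $C$ with
\begin{equation}\label{eqn:adjoint}
    |\langle\delta(x),1\otimes1\rangle|\leq C\|x\|_2\qquad\text{for all }x\in A.
\end{equation}
By the Cauchy--Schwarz inequality, an inner derivation $[x,\xi]=x\cdot\xi-\xi\cdot x$ with $\xi\in L^2(N)$ satisfies (\ref{eqn:adjoint}) with $C=2\|\xi\|_2$. For a unital $*$-subalgebra $B\subset A$, the members of $\Der_{1\otimes1}(A,\tau)$ that are zero on $B$ form the space $\Der_{1\otimes1}(B\subset A,\tau)$.

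\begin{defi}[{\cite[Definition 1.5]{CN22}}]
The \textbf{free Stein dimensions} of $A$ and of $A$ over $B$ are
\[
    \sigma(A,\tau):=\dim_N\overline{\phi_X(\Der_{1\otimes1}(A,\tau))}
    \qquad\text{and}\qquad
    \sigma(B\subset A,\tau):=\dim_N\overline{\phi_X(\Der_{1\otimes1}(B\subset A,\tau))}.
\]
\end{defi}

The definition makes sense because these closures are right $N$-modules whose dimensions do not depend on $X$ \cite[Section 3]{CN21}. Section~\ref{sec:abelian} uses neither fact, since there we compute the closure outright for an arbitrary $X$.

\section{Abelian von Neumann Algebras}\label{sec:abelian}

In this section $M$ is abelian and $A''=M$. Let $\mu$ be the joint spectral distribution of $X$ under $\tau$, and let $K\subset\R^n$ be its support, which is compact. The spectral theorem identifies $M$ with $L^\infty(K,\mu)$, the element $x_j$ with the coordinate function $s\mapsto s_j$, and $A$ with the polynomial functions on $K$. The minimal projections of $M$ are the indicators of the \emph{atoms}, meaning the points $a$ with $\mu(\{a\})>0$.

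With $\nu:=\mu\times\mu$ we have $N=L^\infty(K^2,\nu)$. The inner product in (\ref{eqn:adjoint}) is $\int\delta(x)\,d\nu$, and the Leibniz rule reads
\begin{equation}\label{eqn:Leibniz}
    \delta(fg)(s,t)=f(s)\,\delta(g)(s,t)+g(t)\,\delta(f)(s,t)
\end{equation}
almost everywhere. If $a$ is an atom then $\nu(\{(a,a)\})>0$, so elements of $L^2(\nu)$ can be evaluated at $(a,a)$.

\begin{lem}\label{lem:atoms}
If $\delta\in\Der_{1\otimes1}(A,\tau)$ and $a$ is an atom, then $\delta(x_j)(a,a)=0$ for $j=1,\ldots,n$.
\end{lem}
\begin{proof}
Fix $j$. Choose $c>0$ so that $c|s-a|<1$ on $K$, put $y_\ell:=c(x_\ell-a_\ell)$, and define
\[
    f:=1+iy_j-(y_1^2+\cdots+y_n^2)\in A.
\]
Then $f(a)=1$. At any other point $s\in K$, writing $r=c|s-a|\in(0,1)$, we have
\[
    |f(s)|^2\leq(1-r^2)^2+r^2=1-r^2(1-r^2)<1.
\]
By (\ref{eqn:Leibniz}),
\begin{equation}\label{eqn:powers}
    \delta\left(\frac{f^k}{k}\right)(s,t)=\left(\frac1k\sum_{m=0}^{k-1}f(s)^mf(t)^{k-1-m}\right)\delta(f)(s,t).
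\end{equation}
The average on the right has modulus at most $1$ and equals $1$ at $(a,a)$. At every other point it tends to zero as $k\to\infty$, because the sum is bounded by the geometric series with ratio $\min(|f(s)|,|f(t)|)<1$. Dominated convergence and (\ref{eqn:adjoint}) therefore give
\[
    \mu(\{a\})^2\,|\delta(f)(a,a)|=\lim_{k\to\infty}\left|\int\delta\left(\frac{f^k}{k}\right)d\nu\right|\leq\lim_{k\to\infty}\frac Ck=0.
\]
Since $y_\ell(a)=0$, (\ref{eqn:Leibniz}) shows that $\delta(y_\ell^2)(a,a)=0$ for each $\ell$. Hence $0=\delta(f)(a,a)=ic\,\delta(x_j)(a,a)$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.3]{CN22}}]\label{thm:abelian}
Suppose that the finitely generated unital $*$-algebra $A$ is weakly dense in an abelian tracial von Neumann algebra $(M,\tau)$. If $P$ is the set of minimal projections of $M$, then
\[
    \sigma(A,\tau)=1-\sum_{p\in P}\tau(p)^2.
\]
\end{thm}
\begin{proof}
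Let $Q(s,t)$ be the orthogonal projection of $\C^n$ onto $\C(s-t)$. It has rank one if $s\neq t$ and is zero if $s=t$. Then $Q$ is a projection in $M_n(N)$, with range
\[
    \V:=\{v\in L^2(\nu)^n\colon v(s,t)\in\C(s-t)\text{ almost everywhere}\}.
\]
We claim that $\phi_X(\Der_{1\otimes1}(A,\tau))$ is a dense subspace of $\V$.

Let $v=\phi_X(\delta)$ with $\delta\in\Der_{1\otimes1}(A,\tau)$. Expanding $\delta(x_jx_\ell)=\delta(x_\ell x_j)$ by (\ref{eqn:Leibniz}) yields
\[
    (s_j-t_j)\,v_\ell(s,t)=(s_\ell-t_\ell)\,v_j(s,t)\qquad(1\leq j,\ell\leq n),
\]
so $v(s,t)\in\C(s-t)$ almost everywhere off the diagonal. By Fubini's theorem, the restriction of $\nu$ to the diagonal is concentrated on the points $(a,a)$ with $a$ an atom, and $v$ vanishes at these points by Lemma~\ref{lem:atoms}. Thus $v\in\V$.

Conversely, let $v\in\V$ and $\epsilon>0$. Define $\xi_\epsilon$ by $v(s,t)=\xi_\epsilon(s,t)(s-t)$ where $|s-t|>\epsilon$, and by $\xi_\epsilon=0$ elsewhere. Then $|\xi_\epsilon|\leq|v|/\epsilon$, so $\xi_\epsilon\in L^2(\nu)$. The inner derivation $[\cdot,\xi_\epsilon]$ lies in $\Der_{1\otimes1}(A,\tau)$, and
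\[
    \phi_X([\cdot,\xi_\epsilon])=1_{\{|s-t|>\epsilon\}}\,v.
\]
This tends to $v$ as $\epsilon\to0$, because $v$ vanishes on the diagonal. The claim is proved, and so
\[
    \sigma(A,\tau)=\dim_N\V=\int\Tr Q\,d\nu=\nu(\{s\neq t\})=1-\sum_{a}\mu(\{a\})^2=1-\sum_{p\in P}\tau(p)^2.\qedhere
\]
\end{proof}

\begin{rem}
The proof in \cite{CN22} shows in addition that every \emph{closable} derivation on $A$ is approximately inner, and so does the one above. Indeed, $f^k/k\to0$ uniformly on $K$, while (\ref{eqn:powers}) shows that $\delta(f^k/k)\to1_{\{(a,a)\}}\delta(f)$ in $L^2(\nu)$. If $\delta$ is closable this limit is zero, so the conclusion of Lemma~\ref{lem:atoms} holds. As before $\phi_X(\delta)\in\V$, and $[\cdot,\xi_\epsilon]\to\delta$ on the generators, hence pointwise on $A$.
\end{rem}

\begin{ex}
Some continuity of $\delta$ is needed in Lemma~\ref{lem:atoms}. Let $n=1$, and let $\mu$ be the average of Lebesgue measure on $[0,1]$ and the point mass at $0$. Then $\delta(g):=g'(0)1_{\{(0,0)\}}$ is a derivation on $A$ with $\delta(x_1)(0,0)=1$.\hfill$\blacksquare$
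\end{ex}

\section{Finite Dimensional Subalgebras}\label{sec:finite_dimensional}

We now drop the assumption that $M$ is abelian. Charlesworth and Nelson prove the next theorem by building, out of matrix units, a generating set for which a certain splitting of derivations is orthogonal. Garcia Guinto uses the same argument in \cite[Lemma 1.2]{GG23}. As explained in \cite[Remark 2.2]{CN22}, the obstacle to a direct proof is that the splitting must be compatible with closures. We use the same splitting, but observe that it need only be continuous. Continuity is evident from the standard averaging formula that trivializes cocycles of compact groups.

By the Leibniz rule, for each $y\in A$ there are $c_1,\ldots,c_n\in A\otimes A^\circ$ such that $\delta(y)=\sum_jc_j\delta(x_j)$ for all derivations $\delta$. Hence $\phi_X$ identifies the space of all derivations with a closed submodule of $L^2(N)^n$, on which each map $\delta\mapsto\delta(y)$ is bounded and right $N$-linear. We make this identification below. We also use the rank-nullity theorem: if $T$ is a bounded $N$-linear map from a Hilbert $N$-module $\mathcal{D}$ to another, then $\dim_N\mathcal{D}=\dim_N\ker T+\dim_N\overline{T\mathcal{D}}$ (see \cite[Theorem 1.12]{Luc02}).

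\begin{thm}[{\cite[Theorem 2.1]{CN22}}]\label{thm:excision}
Suppose that $B\subset A$ are unital $*$-subalgebras of a tracial von Neumann algebra $(M,\tau)$, with $A$ finitely generated and $B$ finite dimensional. Then
\[
    \sigma(A,\tau)=\sigma(B\subset A,\tau)+\sigma(B,\tau).
\]
\end{thm}
\begin{proof}
Let $du$ be the Haar probability measure on the unitary group of $B$. The element $e:=\int u^*\otimes u^\circ\,du$ of $B\otimes B^\circ$ acts on $L^2(N)$ by $e\xi=\int u^*\cdot\xi\cdot u\,du$, so it is the projection onto the $B$-central vectors. On $\mathcal{D}:=\overline{\Der_{1\otimes1}(A,\tau)}$ define
\[
    T\delta:=\int u^*\cdot\delta(u)\,du\in L^2(N).
\]
This map is right $N$-linear, and it is bounded since $B$ is finite dimensional. For a unitary $w\in B$, the substitution $u\mapsto uw$ gives
\begin{equation}\label{eqn:average}
    T\delta=w^*\cdot\delta(w)+w^*\cdot(T\delta)\cdot w.
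\end{equation}
Integrating over $w$ yields $eT\delta=0$. On the other hand, $T[\cdot,\xi]=(1-e)\xi$ for every $\xi\in L^2(N)$. Hence the range of $T$ is $(1-e)L^2(N)$.

The kernel of $T$ contains $\overline{\Der_{1\otimes1}(B\subset A,\tau)}$ by continuity. Conversely, suppose $T\delta=0$, and choose $\delta_k\in\Der_{1\otimes1}(A,\tau)$ converging to $\delta$. By (\ref{eqn:average}), $\delta_k(w)=[w,T\delta_k]$ for all unitaries $w\in B$, and these span $B$. So the derivations $\delta_k-[\cdot,T\delta_k]$ lie in $\Der_{1\otimes1}(B\subset A,\tau)$, and they converge to $\delta$ because $T\delta_k\to0$. Thus $\ker T=\overline{\Der_{1\otimes1}(B\subset A,\tau)}$, and rank-nullity gives
\[
    \sigma(A,\tau)=\sigma(B\subset A,\tau)+(\ttop)(1-e).
\]
The last term depends only on $B$ and $\tau|_B$. Since $\sigma(B\subset B,\tau)=0$, the case $A=B$ shows that it equals $\sigma(B,\tau)$.
\end{proof}

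\begin{thebibliography}{Luc02}

\bibitem[Bro69]{Bro69}
A.~Browder, \emph{Introduction to function algebras}, W.~A.~Benjamin, New York--Amsterdam, 1969.

\bibitem[CN21]{CN21}
I.~Charlesworth and B.~Nelson, \emph{Free Stein irregularity and dimension}, J. Operator Theory \textbf{85} (2021); arXiv:1902.02379.

\bibitem[CN22]{CN22}
I.~Charlesworth and B.~Nelson, \emph{On free Stein dimension}, arXiv:2201.00062, 2022.

\bibitem[GG23]{GG23}
A.~Garcia Guinto, \emph{Schreier's formula for some free probability invariants}, arXiv:2307.13867, 2023.

\bibitem[L\"uc02]{Luc02}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~44, Springer, Berlin, 2002.

\end{thebibliography}

\end{document}
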